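\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumerate}
\def\S{{\mathcal{S}}}
\def\D{{\mathcal{D}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\U{{\mathcal{U}}}
\def\CF{{\widehat{\mathscr{P}}}}
\def\Lop{{\mathrm{L}}}
\def\Top{{\mathrm{T}}}
\def\eu{{\rm e}}
\def\ju{{\rm j}}
\def\du{{\rm d}}
\def\1{{\mathbf{1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{defn}{Definition}

\title{Necessary and Sufficient Compatibility Conditions \\ for Sparse Stochastic Modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
A linear operator $\Lop$ and a white L\'evy noise $w$ are compatible when some tempered random process $s$ satisfies $\Lop s=w$. The known criteria are sufficient conditions, based on a stable left inverse of $\Lop^*$. We give a necessary and sufficient condition that holds for every linear operator and every tempered L\'evy noise. It shows that the left-inverse construction reaches all compatible pairs, once it is completed by a deterministic renormalization. We then classify the stationary solutions when $\Lop$ is a Fourier multiplier. Without assuming moments, linearity, or causality, we prove that each of them is a renormalized convolution of $w$ plus a process independent of $w$. The main tool is that a stationary tempered process whose spectrum lies in a closed Lebesgue-null set is independent of every white noise with which it is jointly stationary. We apply the results to differential and fractional operators.

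\paragraph{Keywords.} Characteristic functional - Generalized stochastic process - Innovation model - White L\'evy noise - Stationary solution.

\paragraph{Mathematics Subject Classification.} 60G20 - 60H40 - 60H15 - 60G10.

\section{Introduction}

\subsection{Presentation of the Compatibility Problem}

In the innovation model of Unser, Tafti, and Sun \cite{UTS14}, a signal is a random tempered distribution $s$ on $\R^d$ such that
\begin{equation}\label{eq:model}
\Lop s=w .
\end{equation}
Here $\Lop$ is a linear whitening operator and $w$ is a white L\'evy noise, or innovation process, with L\'evy exponent $f$. When $w$ is not Gaussian, $s$ is called sparse. The first question about this model is to decide for which pairs $(w,\Lop)$ it has a solution.

The usual approach is to find a left inverse $\Top$ of $\Lop^*$ and to define $s$ by its characteristic functional
\begin{equation}\label{eq:CF}
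\CF_s(\psi)=\exp\left(\int_{\R^d}f(\Top\psi(x))\,\du x\right).
\end{equation}
The main theorem of Fageot, Amini, and Unser \cite[Theorem 5]{FAU14} justifies this when $\Top$ is continuous from $\S$ to $L^{p_{\min}}\cap L^{p_{\max}}$, the exponents being tied to moments of the L\'evy measure. It leaves open whether a solution can exist when no such $\Top$ does.

\subsection{Contributions}

The paper has three parts. \\

\textbf{a) Characterization of the compatible pairs} \\
Fageot and Humeau \cite[Theorem 6.1]{FH21} extended the criterion of \cite{FAU14}. They let $\Top$ take its values in the full domain of definition of the noise, which is an Orlicz space identified by Rajput and Rosi\'nski \cite{RR89}. Berger \cite{Ber20} gave explicit conditions on convolution kernels, and Dalang and Humeau \cite{DH19} studied the solutions attached to a given fundamental solution. These works decide whether a prescribed linear formula makes sense.

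We start instead from an arbitrary solution of \eqref{eq:model}. Theorem \ref{theo:compat} is a necessary and sufficient condition for compatibility, with no assumption on $\Lop$. For symmetric noises, it says that the condition of \cite{FH21}, written over $\S$, is necessary. For asymmetric noises that condition is not necessary (Section \ref{subsec:example}), and we identify the renormalization that it lacks. \\

\textbf{b) Classification of the stationary solutions} \\
Stationary solutions are understood in dimension one \cite{BL09}, and within the class of second-order fields \cite{CAD22}. In higher dimension and without moments, the necessary conditions that we know of assume a special form of the solution. It is a convolution with a kernel of constant sign in \cite{Ber20}, and it is linear or causal in the lattice results of Drapatz \cite{Dra16}. Nonlinear solutions are a real possibility. By a theorem of Slutsky, Sodin, and Wennman \cite{SSW25}, the equation $\Delta s=w$ has a stationary solution in $\D'$ for every $d\geq2$, even when the convolution of $w$ with the Newtonian kernel diverges.

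Theorem \ref{theo:stat} shows that this cannot happen in $\S'$. It gives a necessary and sufficient condition for a stationary solution that is a function of the noise, and it describes all stationary solutions. For solutions that use additional randomness, one case of the existence problem is reduced to an equation without noise, which we do not settle (Section \ref{subsec:statements}). \\

\textbf{c) Application to specific operators} \\
Every nonzero differential operator with constant coefficients is compatible with every innovation process, through a formula of the type \eqref{eq:CF} (Proposition \ref{prop:PDO}). We also find the exact dimensions and moments for which the fractional Laplacian and the heat operator have stationary solutions (Proposition \ref{prop:examples}).

\subsection{Outline}

Section \ref{sec:GSP} fixes the notation. Section \ref{sec:criterion} contains the compatibility criterion, followed by the bounds on kernels that it uses. Section \ref{sec:stat} deals with stationary solutions, and Section \ref{sec:appl} with the applications.

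\section{Generalized Stochastic Processes}\label{sec:GSP}

\subsection{Function Spaces}

Functions and distributions are real, apart from their Fourier transforms. We write $\tau_y\psi=\psi(\cdot-y)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The topology of the Schwartz space $\S$ is given by the increasing Hilbert norms $\|\psi\|_N=\|(|x|^2-\Delta)^N\psi\|_{L^2}$, $N\geq0$. Let $H_N$ be the completion of $\S$ for $\|\cdot\|_N$, and $H_{-N}$ its dual. Then $\S'=\bigcup_N H_{-N}$, and we set $\|u\|_{-N}=\infty$ if $u\notin H_{-N}$. The embedding $H_{N+d}\to H_N$ is Hilbert-Schmidt, and
\begin{equation}\label{eq:shift}
\|\tau_yu\|_{-N}\leq C_N\langle y\rangle^{2N}\|u\|_{-N}.
\end{equation}
A \emph{tempered process} is a random element $s$ of $\S'$. Its characteristic functional $\CF_s(\psi)=\EE[\eu^{\ju\langle s,\psi\rangle}]$ is continuous over $\S$ and determines its law.

\subsection{Innovation Processes}

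An \emph{innovation process} with triplet $(\mu,\sigma^2,V)$ is a tempered process $w$ such that
$$\CF_w(\varphi)=\exp\Big(\int f(\varphi(x))\,\du x\Big),\qquad f(t)=\ju\mu t-\frac{\sigma^2t^2}{2}+\int\big(\eu^{\ju at}-1-\ju at\1_{|a|<1}\big)V(\du a).$$
It exists if and only if $\int_{|a|\geq1}|a|^\epsilon V(\du a)<\infty$ for some $\epsilon\in(0,1]$ \cite{FAU14,DH17}. We fix such an $\epsilon$. We always assume that $w$ is not deterministic, that is, $\sigma\neq0$ or $V\neq0$. The noise is \emph{symmetric} if $\mu=0$ and $V$ is symmetric.

We use the L\'evy-It\^o decomposition \cite{AMSW83,DH17}
\begin{equation}\label{eq:LI}
\langle w,\varphi\rangle=\mu\int\varphi+\sigma\int\varphi\,\du W+\int_{|a|<1}a\varphi(x)\,\du\widetilde\Pi+\int_{|a|\geq1}a\varphi(x)\,\du\Pi .
\end{equation}
Here $W$ is a standard Gaussian white noise, $\Pi$ is an independent Poisson measure with intensity $\lambda=\du x\,V(\du a)$, and $\widetilde\Pi=\Pi-\lambda$. Both $\sigma W$ and $\Pi$ are measurable functions of $w$ that commute with shifts.

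The \emph{modulus} and the \emph{drift function} of $w$ are
$$\Phi(t)=\sigma^2t^2+\int\min(1,a^2t^2)V(\du a),\qquad b(t)=\mu+\int a\big(\1_{|a|t\leq1}-\1_{|a|<1}\big)V(\du a).$$
We define $\Phi$ on $[0,\infty]$, and $b$ at every $t\in(0,\infty]$ with $\Phi(t)<\infty$. The function $\Phi$ is nondecreasing and $\Phi(ct)\leq c^2\Phi(t)$ for $c\geq1$. Moreover, $\Phi(t)\geq\Phi(1)\min(1,t^2)$, and $\Phi(t)\leq Ct^\epsilon$ for $t\leq1$. If $\gamma$ is a standard normal variable, then $\EE[1-\cos(\gamma t)]=1-\eu^{-t^2/2}\geq\frac13\min(1,t^2)$. Hence
\begin{equation}\label{eq:Phi}
0\leq-\Re f(t)\leq2\Phi(|t|),\qquad \EE[-\Re f(\gamma t)]\geq\tfrac13\Phi(|t|).
\end{equation}
Let $L^\Phi$ be the space of functions $g$ with $\int\Phi(|g|)<\infty$, where $g_n\to0$ means $\int\Phi(|g_n|)\to0$. For a symmetric noise, $b=0$ and $L^\Phi$ is the domain of definition of \cite{RR89,FH21}.

A \emph{weight} is a measurable $k:\R^d\to(0,\infty]$ such that $\int\Phi(k)<\infty$ and $k\geq\langle x\rangle^{-M}$ for some $M$. If $\int\Phi(K)<\infty$, then $\max(K,\langle x\rangle^{-M})$ is a weight for $M>d/\epsilon$. For a weight $k$, we put $b_k(x)=b(k(x))$. We have $|b(t)-\mu|\leq t^{-1}V(|a|\geq1)$ for $t\leq1$, and $|b(t)-\mu|\leq\Phi(t)$ for $t>1$. Therefore $|b_k|\leq C\langle x\rangle^M+\Phi(k)$, and $b_k\in\S'$.

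\subsection{Solutions of the Innovation Model}

An operator $\Lop$ is specified by its adjoint, which is any linear map $\Lop^*$ from a subspace $\E\subset\S$ to $\S$. No continuity is required. If $\Lop$ acts continuously on $\S'$, then $\E=\S$. For a fractional operator, $\E$ consists of the $\varphi\in\S$ with $\Lop^*\varphi\in\S$.

\begin{defn}
For $u,c\in\S'$, we write $\Lop u=c$ if $\langle u,\Lop^*\varphi\rangle=\langle c,\varphi\rangle$ for all $\varphi\in\E$. A \emph{solution} of \eqref{eq:model} is a tempered process $s$, defined together with $w$ on some probability space, such that $\Lop s=w$ almost surely. It is \emph{strong} if it is a measurable function of $w$. The pair $(w,\Lop)$ is \emph{compatible} if there is a solution.
\end{defn}

The graph of $\Lop^*$ is separable in $\S\times\S$. We fix a subspace $\E_0\subset\E$ of countable dimension whose graph is dense in it. It then suffices to check the equation almost surely for each fixed $\varphi$.

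\section{A Necessary and Sufficient Criterion for Existence}\label{sec:criterion}

\subsection{Sparse Processes}

The operator enters the criterion through the functions
$$K_N(x)=\sup\big\{|\varphi(x)|\ :\ \varphi\in\E,\ \|\Lop^*\varphi\|_N\leq1\big\}\in[0,\infty].$$
They decrease with $N$. By duality, $K_N(x)$ is the least $H_{-N}$-norm of a solution $G$ of $\Lop G=\delta_x$.

\begin{theo}[Compatibility criterion]\label{theo:compat}
For every innovation process $w$ and every operator $\Lop$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a continuous linear $\Top:\S\to L^\Phi$ with $\Top\Lop^*\varphi=\varphi$ for all $\varphi\in\E$.
\item We have $\inf_nK_n<\infty$ almost everywhere, and $\int\Phi(K_N(x))\,\du x<\infty$ for some $N$.
\item The equation $\Lop s=w-c$ has a solution for some deterministic $c\in\S'$.
\end{enumerate}
Suppose that they hold, and let $k\geq K_N$ be a weight. Then $(w,\Lop)$ is compatible if and only if $b_k=\Lop u$ for some $u\in\S'$. In that case there are a left inverse $\Top$ as in (i) and a strong solution $s$ with
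\begin{equation}\label{eq:renorm}
\CF_s(\psi)=\exp\left(\ju\langle u,\psi\rangle+\int_{\R^d}\big[f(\Top\psi(x))-\ju\,b_k(x)\Top\psi(x)\big]\du x\right).
\end{equation}
In particular, if $w$ is symmetric, then compatibility is equivalent to (i) and to (ii), and there is a solution of the form \eqref{eq:CF}.
\end{theo}

\begin{proof}
The proof uses Lemmas \ref{lem:K} and \ref{lem:super} of Section \ref{subsec:kernels}.

Each of the three conditions makes $\Lop^*$ injective. This is immediate for (i) and (ii). Under (iii), if $\Lop^*\varphi=0$, then $\langle w,\varphi\rangle$ is deterministic. Thus $\int\Re f(t\varphi)=0$ for all $t$, and $\varphi=0$ by \eqref{eq:Phi}. We may therefore apply Lemma \ref{lem:K} with the Lebesgue measure, $\F=\Lop^*\E_0$, and $\ell_{\Lop^*\varphi}=\varphi$. By the choice of $\E_0$, the functions $K_N$ of the lemma are those defined above, and $q(\Lop^*\varphi)=-\int\Re f(\varphi)$.

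Under (i), we have $q(\psi)\leq2\int\Phi(|\Top\psi|)$ on $\F$. Under (iii), we have $q(\psi)=-\log|\CF_s(\psi)|$ on $\F$. In both cases $q$ is continuous at $0$, and parts (a) and (b) of the lemma give (ii).

Assume (ii). Part (c) of the lemma gives a measurable family $(G_x)$ with $\|G_x\|_{-N}\leq K_N(x)$ and $\langle G_x,\Lop^*\varphi\rangle=\varphi(x)$ for almost every $x$. The last identity extends from $\E_0$ to $\E$ by density. By Lemma \ref{lem:super}, the operator $\Top\psi(x)=\langle G_x,\psi\rangle$ satisfies (i), and there is a function $s_k$ of $w$ with $\Lop s_k=w-b_k$. This proves (iii).

If $b_k=\Lop u$, then $s_k+u$ is a strong solution and satisfies \eqref{eq:renorm}. Conversely, if $s$ is any solution, then almost every realization of $s-s_k$ is a distribution $u$ with $\Lop u=b_k$.
\end{proof}

The theorem of \cite{FAU14} is stated for a generic operator $\Top$, which need not be a left inverse. In that form, its moment and stability hypotheses can be replaced by the requirement that \eqref{eq:CF} be defined.

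\begin{prop}\label{prop:generic}
Let $\Top$ be a linear map from $\S$ to the measurable functions, continuous for the local convergence in measure. If $f(\Top\psi)\in L^1$ for every $\psi\in\S$, then \eqref{eq:CF} is the characteristic functional of a tempered process.
\end{prop}

\begin{proof}
Take $(G_x)$ and $N$ from Lemma \ref{lem:rep}, a weight $k\geq\|G_x\|_{-N}$, and $s_k$ from Lemma \ref{lem:super}. Both $f(\Top\psi)$ and $f(\Top\psi)-\ju b_k\Top\psi$ are integrable, so $b_k\Top\psi$ is integrable. The form $u:\psi\mapsto\int b_k\Top\psi$ is the pointwise limit of the continuous forms obtained by integrating over $\{x:|x|\leq n,\ \|G_x\|_{-n}\leq n\}$. By the Banach-Steinhaus theorem, $u\in\S'$. The process $s_k+u$ has the required functional.
\end{proof}

\paragraph{Comparison with earlier criteria.}
\begin{itemize}
\item Proposition \ref{prop:generic} contains \cite[Theorem 5]{FAU14}. It is close to \cite[Theorem 6.1]{FH21}; the addition is that continuity into the domain of the noise is automatic.
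\item The new content of Theorem \ref{theo:compat} is the converse. A solution only controls the inverse of $\Lop^*$ on the range $\Lop^*\E$, and this inverse has to be extended to $\S$. The space $L^\Phi$ is in general neither locally convex nor locally bounded, so the Hahn-Banach theorem does not apply. Condition (ii) allows us to make the extension separately at each point $x$.
\item In \eqref{eq:renorm}, the two terms under the integral need not be separately integrable. This is how the theorem reaches asymmetric pairs that the earlier criteria miss.
\end{itemize}

\subsection{Control of Kernels}\label{subsec:kernels}

The first lemma adapts to infinite measures the Gaussian averaging that proves the Minlos-Bochner theorem \cite{GV64}.

\begin{lemma}[Control of $K_N$]\label{lem:K}
Let $(X,\nu)$ be a $\sigma$-finite measure space and $\F\subset\S$ a subspace of countable dimension. Let $\psi\mapsto\ell_\psi$ be a linear map from $\F$ to the measurable functions on $X$. Set
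$$q(\psi)=-\int_X\Re f(\ell_\psi)\,\du\nu,\qquad K_N(x)=\sup\{|\ell_\psi(x)|:\psi\in\F,\ \|\psi\|_N\leq1\}.$$
\begin{enumerate}[(a)]
\item If $q$ is bounded near $0$, then $\int\Phi(K_N)\,\du\nu<\infty$ for some $N$.
\item If $q$ is continuous at $0$, then $\inf_nK_n<\infty$ almost everywhere.
\item If $\inf_nK_n<\infty$ almost everywhere, then for each $N$ there is a measurable family $(G_x)$ in $\S'$ such that, for almost every $x$, $\|G_x\|_{-N}\leq K_N(x)$ and $\langle G_x,\psi\rangle=\ell_\psi(x)$ on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1-\cos t=\frac12|\eu^{\ju t}-1|^2$, Minkowski's inequality shows that $\sqrt q$ is subadditive. Suppose that $q(\psi)\leq\eta$ whenever $\|\psi\|_n\leq\delta$. Then $q(\psi)\leq2\eta(1+\delta^{-2}\|\psi\|_n^2)$ on all of $\F$.

Let $N=n+d$. By the Gram-Schmidt procedure, $\F$ has an algebraic basis $(e_i)$ that is orthonormal for $\|\cdot\|_N$. Then $K_N^2=\sum_i\ell_{e_i}^2$, and $\sum_i\|e_i\|_n^2\leq C$ by the Hilbert-Schmidt property. Take $\psi=t\sum_{i\leq I}\gamma_ie_i$ with independent standard normal $\gamma_i$. The variable $\ell_\psi(x)$ is centered normal with variance $t^2\sum_{i\leq I}\ell_{e_i}(x)^2$. We take expectations, use \eqref{eq:Phi}, and let $I\to\infty$ to get
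$$\int_X\Phi(tK_N)\,\du\nu\leq6\eta\,(1+C\delta^{-2}t^2),\qquad t>0 .$$
The choice $t=1$ gives (a). Letting $t\to0$ gives $\Phi(\infty)\,\nu(K_N=\infty)\leq6\eta$. In (b), $\eta$ is arbitrarily small, and the claim follows.

For (c), let $n(x)$ be the least $n\geq N$ with $K_n(x)<\infty$. On the set where $n(x)=n$, we put $G_x=\sum_i\ell_{e_i}(x)\langle e_i,\cdot\rangle_{H_n}$, with $(e_i)$ now orthonormal for $\|\cdot\|_n$. This form extends $\psi\mapsto\ell_\psi(x)$ and has norm $K_n(x)$ in $H_{-n}$.
\end{proof}

\begin{lemma}[Kernel of an operator]\label{lem:rep}
Let $\Top$ be a linear map from $\S$ to the measurable functions, continuous for the local convergence in measure. Suppose that $\Re f(\Top\psi)\in L^1$ for all $\psi$. Then there are $N$ and a measurable family $(G_x)$ in $\S'$ such that $\int\Phi(\|G_x\|_{-N})\,\du x<\infty$ and, for each $\psi$, $\Top\psi(x)=\langle G_x,\psi\rangle$ almost everywhere.
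\end{lemma}

\begin{proof}
The function $q(\psi)=-\int\Re f(\Top\psi)$ is finite and, by Fatou's lemma, lower semicontinuous. By Baire's theorem it is bounded on some open set. As $\sqrt q$ is even and subadditive, $q$ is bounded near $0$. We apply Lemma \ref{lem:K} on the span of the Hermite functions. Part (a) provides $N$. Part (b), used on each ball of $\R^d$ with the L\'evy exponent $\cos t-1$, shows that $\inf_nK_n<\infty$ almost everywhere. Part (c) provides $(G_x)$. The representation extends to $\S$ by continuity in measure.
\end{proof}

\begin{lemma}[Superposition of kernels]\label{lem:super}
Let $(G_x)$ be a measurable family in $\S'$ and $k$ a weight with $\|G_x\|_{-N}\leq k(x)$. Then $\Top\psi(x)=\langle G_x,\psi\rangle$ defines a continuous operator from $\S$ to $L^\Phi$, and
\begin{equation}\label{eq:sk}
s_k=\sigma\int G_x\,\du W+\int_{|a|k(x)\leq1}aG_x\,\du\widetilde\Pi+\int_{|a|k(x)>1}aG_x\,\du\Pi
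\end{equation}
is a tempered process. The function $f(\Top\psi)-\ju b_k\Top\psi$ is integrable, and $\CF_{s_k}$ is given by \eqref{eq:renorm} with $u=0$. If $\Top\psi=\varphi$ with $\varphi\in\S$, then $\langle s_k,\psi\rangle=\langle w-b_k,\varphi\rangle$ almost surely.
\end{lemma}

\begin{proof}
We have $\Phi(|\Top\psi|)\leq\max(1,\|\psi\|_N^2)\Phi(k)$, so $\Top$ is continuous by dominated convergence. Next,
$$\sigma^2\int k^2\,\du x+\int_{|a|k\leq1}a^2k^2\,\du\lambda+\lambda(|a|k>1)=\int\Phi(k)\,\du x<\infty .$$
The first two integrals in \eqref{eq:sk} thus converge in $L^2(\Omega;H_{-N})$, and the third is almost surely a finite sum. The logarithm of $\CF_{s_k}(\psi)$ is the integral over $x$ of
$$-\frac{\sigma^2t^2}{2}+\int\big(\eu^{\ju at}-1-\ju at\1_{|a|k(x)\leq1}\big)V(\du a)=f(t)-\ju b_k(x)t,\qquad t=\Top\psi(x),$$
which is bounded in modulus by $2\max(1,\|\psi\|_N^2)\Phi(k(x))$. For the last claim, we compare \eqref{eq:sk} with \eqref{eq:LI}. The compensated regions differ by the sets $\{|a|<1,\ |a|k>1\}$ and $\{|a|\geq1,\ |a|k\leq1\}$. The function $a\varphi(x)$ is $\lambda$-integrable on both, and the difference of the compensators is $\int(b_k-\mu)\varphi$.
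\end{proof}

\section{Stationary Sparse Processes}\label{sec:stat}

\subsection{Existence and Structure}\label{subsec:statements}

\begin{defn}
Let $Z=-Z$ be a closed Lebesgue-null set. Let $m$ be a smooth, nowhere vanishing function on $\R^d\setminus Z$ with $m(-\omega)=\overline{m(\omega)}$. The \emph{Fourier multiplier} $\Lop$ with symbol $m$ is defined by $\widehat{\Lop^*\varphi}=\overline m\,\widehat\varphi$. Its domain $\E$ consists of the $\varphi\in\S$ for which $\overline m\,\widehat\varphi$ is almost everywhere equal to a Schwartz function. A solution of \eqref{eq:model} is \emph{stationary} if the law of $(s,w)$ is shift-invariant.
\end{defn}

We write $m(0)=0$ when $m$ extends smoothly to a neighborhood of the origin and vanishes at the origin. Let $\E_Z$ be the space of $\varphi$ with $\widehat\varphi\in C_c^\infty(\R^d\setminus Z)$. Then $\Lop^*\E_Z=\E_Z$, so that $\Lop u=c$ implies $m\widehat u=\widehat c$ outside $Z$.

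This class contains every continuous shift-invariant operator on $\S'$ that is compatible with some noise. Indeed, such an operator has a smooth symbol $m$. If its zero set has positive measure, then $m$ vanishes to infinite order at a density point $\omega_0$ of that set. Take $\widehat\varphi_\delta=\theta((\cdot-\omega_0)/\delta)$ with a nonnegative bump $\theta$. Then $|\varphi_\delta(x)|\sim c\delta^d$, whereas $\|\Lop^*\varphi_\delta\|_N=O(\delta^p)$ for all $p$. Passing to real and imaginary parts gives $K_N\equiv\infty$, and Theorem \ref{theo:compat} excludes a solution. For these operators $w=\Lop s$, so a solution is stationary as soon as the law of $s$ is shift-invariant.

The relevant condition is the following.
\begin{itemize}
\item[(S)] For every $\psi\in\S$, the function $\widehat\psi/\overline m$ is in $L^2$, and its inverse Fourier transform $\Top\psi$ is in $L^\Phi$.
\end{itemize}
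For $A\geq1$, let $w_A$ be the noise $w$ with its jumps of size $|a|>A$ removed. Its mean is
$$\mu_A=\mu+\int_{1\leq|a|\leq A}a\,V(\du a).$$

\begin{theo}[Stationary solutions]\label{theo:stat}
Let $\Lop$ be a Fourier multiplier and $w$ an innovation process.
\begin{enumerate}[(i)]
\item If $\Lop s=w$ has a stationary solution, then (S) holds.
\item Suppose that (S) holds, and let $\widehat G=1/m$. If $m(0)=0$, the limit $\kappa=\lim_{A\to\infty}\mu_A$ exists; otherwise, set $\kappa=0$. There are constants $c_A$ such that $G*(w_A-\mu_A)+c_A$ converges in probability to a strong stationary solution $s_0$ of $\Lop s_0=w-\kappa$. If $w$ is symmetric, then $\kappa=0$ and $s_0$ can be taken with the characteristic functional \eqref{eq:CF}.
\item Under (S), the stationary solutions of $\Lop s=w$ are exactly the processes $s_0+h$, where $h$ is stationary, independent of $w$, and satisfies $\Lop h=\kappa$.
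\end{enumerate}
\end{theo}

\begin{proof}
Parts (i) and (ii) are proved in Sections \ref{subsec:nec} and \ref{subsec:constr}. For (iii), it is clear that each $s_0+h$ is a stationary solution. Conversely, let $s$ be one and put $h=s-s_0$. The pair $(h,w)$ is stationary because $s_0$ is a function of $w$ that commutes with shifts. Since $\Lop h=\kappa$, the support of $\widehat h$ lies in $Z\cup\{0\}$. By Proposition \ref{prop:indep} below, $h$ is independent of $w$.
\end{proof}

\begin{cor}\label{cor:stat}
\begin{enumerate}[(i)]
\item A strong stationary solution exists if and only if (S) holds and $\kappa=0$. It is unique up to an additive constant.
\item Given $\sigma^2$ and $V$, a stationary solution exists for some value of $\mu$ if and only if (S) holds.
\item Suppose that the origin is not an accumulation point of $Z$. Then a stationary solution exists if and only if (S) holds and $\kappa=0$.
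\end{enumerate}
\end{cor}

\begin{proof}
If $s$ is strong, then $h$ is both a function of $w$ and independent of $w$. It is thus deterministic, and constant by stationarity. When $m(0)=0$, constants are annihilated by $\Lop$, so $\kappa=0$. This proves (i). For (ii), replace $\mu$ by $\mu-\kappa$.

For (iii), we may assume that $m(0)=0$. Let $\Lop h=\kappa$ with $h$ stationary. Take $\theta\in\S$ such that $\widehat\theta$ has small support and equals $1$ near $0$. Then $h*\theta$ has spectrum in $\{0\}$, so it is a random polynomial. It is constant, because the law of $(h*\theta)(tx)$ does not depend on $t$. Take $\varphi$ with $\int\varphi=1$ and $\widehat\varphi$ supported where $\widehat\theta=1$. Then $\kappa=\langle h*\theta,\Lop^*\varphi\rangle=0$, since $\int\Lop^*\varphi=0$.
\end{proof}

\paragraph{The remaining case.}
One existence question is not decided. It concerns solutions that are not strong, when (S) holds, $m(0)=0$, $\kappa\neq0$, and the origin is an accumulation point of $Z$. By Theorem \ref{theo:stat}, a stationary solution then exists if and only if $\Lop h=1$ has a stationary tempered solution. We do not know whether this can occur. The question does not arise for symmetric or centered noises.

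\subsection{Independence of Processes with a Null Spectrum}

With a finite variance, the next result is in line with two classical facts: singular spectrum forces zero entropy \cite{RS61}, and zero-entropy systems are disjoint from i.i.d. ones \cite{Fur67}. Without moments there is no spectral measure, and we count sign patterns instead.

\begin{prop}\label{prop:indep}
Let $\mathbf w=(w_1,\dots,w_p)$ be independent innovation processes and $\mathbf h=(h_1,\dots,h_r)$ tempered processes. Suppose that $(\mathbf h,\mathbf w)$ is stationary, and that every $\widehat h_i$ is almost surely supported in a deterministic closed null set. Then $\mathbf h$ and $\mathbf w$ are independent.
\end{prop}

\begin{proof}
Take $\psi_1,\dots,\psi_r\in\S$ with compactly supported Fourier transforms, and set $Y(x)=\sum_i\langle h_i,\tau_x\psi_i\rangle$. This is a smooth tempered function, and $\widehat Y$ is supported in a deterministic compact null set $Z'=-Z'$.

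Let $\Theta$ be a centered variable with $|\Theta|\leq1$ that depends on finitely many $\langle w_i,\varphi\rangle$, the test functions being supported in an open cube of side $\rho$. For $n\in\Z^d$, define $\Theta_n$ in the same way with the test functions shifted by $\rho n$. The $\Theta_n$ are independent, and $(Y(\rho n),\Theta_n)$ has the law of $(Y(0),\Theta)$. We fix $\eta\in(0,1)$ and proceed in three steps. \\

(1) \emph{Approximation in a space of small dimension.} Let $\chi\in\D$ be equal to $1$ on $[0,\rho]^d$ and supported in $(-\rho,2\rho)^d$. For an integer $R$, we expand $Y_R=\chi(\cdot/R)Y$ on the cube $(-\rho R,2\rho R)^d$ as
$$Y_R(x)=(3\rho R)^{-d}\sum_{\omega\in\Lambda_R}\widehat{Y_R}(\omega)\,\eu^{\ju\langle\omega,x\rangle},\qquad\Lambda_R=\frac{2\pi}{3\rho R}\Z^d .$$
Up to a constant factor, $\widehat{Y_R}(\omega)$ is the value of $\widehat Y$ on $R^d\widehat\chi(R(\omega-\cdot))$. The distribution $\widehat Y$ has a finite random order $n_0$. Thus, for fixed $\delta>0$ and every $l$, there is a random constant $C$ such that
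$$|\widehat{Y_R}(\omega)|\leq CR^{d+n_0}\big(R\,\mathrm{dist}(\omega,Z')\big)^{-l}\quad\text{when }\mathrm{dist}(\omega,Z')\geq\delta .$$
Let $\widetilde Y_R$ be the part of the series with $\mathrm{dist}(\omega,Z')<\delta$. It follows that $\sup_{[0,\rho R]^d}|Y-\widetilde Y_R|\to0$ almost surely.

The function $\widetilde Y_R$ lies in a deterministic real vector space. For large $R$, its dimension $D_R$ is at most $(3\rho R/2\pi)^d$ times the measure of the $2\delta$-neighborhood of $Z'$. That measure tends to $0$ with $\delta$. We choose $\delta$ so that $D_R+1\leq\eta R^d$ for large $R$. \\

(2) \emph{Counting.} Fix $t$ with $\PP(Y(0)=t)=0$. Let $Q_R=\{1,\dots,R\}^d$ and $B_R=\{n\in Q_R:\widetilde Y_R(\rho n)>t\}$. We use three standard facts \cite[Chapters 2 and 4]{DL01}.
\begin{itemize}
\item The positivity sets of the functions in a vector space of dimension $D$ form a class of Vapnik-Chervonenkis dimension at most $D$.
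\item Such a class has at most $(\eu M/D)^D$ traces on a set of $M\geq D$ points.
\item Among $J$ partial sums of $M$ independent centered variables bounded by $1$, the largest modulus has expectation at most $\sqrt{2M\log(2J)}$.
\end{itemize}
By the first two, $B_R$ belongs to a deterministic family of at most $(\eu/\eta)^{\eta R^d}$ subsets of $Q_R$. By the third,
$$\limsup_{R\to\infty}R^{-d}\,\EE\Big|\sum_{n\in B_R}\Theta_n\Big|\leq\sqrt{2\eta\log(\eu/\eta)} .$$

(3) \emph{Conclusion.} For every $\delta'>0$, the expected proportion of $n\in Q_R$ at which $\1_{B_R}(n)\neq\1_{Y(\rho n)>t}$ is at most
$$\PP\Big(\sup_{[0,\rho R]^d}|Y-\widetilde Y_R|>\delta'\Big)+\PP\big(|Y(0)-t|\leq\delta'\big).$$
This proportion therefore tends to $0$. By stationarity,
$$\big|\EE[\1_{Y(0)>t}\Theta]\big|=R^{-d}\Big|\EE\sum_{n\in Q_R}\1_{Y(\rho n)>t}\Theta_n\Big|\leq\sqrt{2\eta\log(\eu/\eta)}+o(1).$$
Letting $R\to\infty$ and then $\eta\to0$ gives $\EE[\1_{Y(0)>t}\Theta]=0$. This holds for all but countably many $t$, so $\EE[\eu^{\ju\sum_i\langle h_i,\psi_i\rangle}\Theta]=0$. By density, the same is true for all $\psi_i\in\S$. The signed measure $\EE[\Theta\,\1_{\mathbf h\in\cdot}]$ thus vanishes. Since the variables $\Theta$ generate the $\sigma$-field of $\mathbf w$, the proof is complete.
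\end{proof}

\subsection{Necessity of Condition (S)}\label{subsec:nec}

We first record a property of shifted kernels.

\begin{lemma}\label{lem:L2}
Let $G\in\S'$ and $k(x)=\|\tau_xG\|_{-N}$. If $\int\min(1,k^2)<\infty$, then $k$ is bounded and square-integrable, and $\widehat G$ is a locally square-integrable function.
\end{lemma}

\begin{proof}
The function $k$ is finite at some point, hence locally bounded by \eqref{eq:shift}. By the same inequality, there is $C$ such that $k\geq1$ on the unit ball around any $x$ with $k(x)\geq C$. Only finitely many of these balls can be disjoint, so $\{k\geq C\}$ is bounded. Thus $k$ is bounded, and $k\in L^2$. For each $\psi\in\S$, the function $x\mapsto\langle\tau_xG,\psi\rangle$ is then in $L^2$, and so is its Fourier transform $\widehat G(-\cdot)\widehat\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stat} (i)]
Let $s$ be a stationary solution. Let $\pi_w$ be a regular conditional law of $s$ given $w$, and $\phi_w$ its characteristic functional. For almost every $w$, the measure $\pi_w$ is carried by the solutions $u$ of $\Lop u=w$. For each $y$, stationarity gives $\phi_{\tau_yw}(\tau_y\,\cdot)=\phi_w$ almost surely. We proceed in five steps. \\

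(1) \emph{The conditional laws are translates of one another near the origin.} We use the three-copy device of Kotlarski \cite{Kot67}. Given $w$, draw $s_1,s_2,s_3$ independently with law $\pi_w$. The family $(s_1,s_2,s_3,w)$ is stationary, and $\Lop(s_1-s_3)=\Lop(s_2-s_3)=0$. By Proposition \ref{prop:indep}, the pair $(s_1-s_3,s_2-s_3)$ is independent of $w$. Its conditional characteristic functional is
\begin{equation}\label{eq:three}
\phi_w(\psi_1)\,\phi_w(\psi_2)\,\overline{\phi_w(\psi_1+\psi_2)} .
\end{equation}
By continuity and separability, this function of $(\psi_1,\psi_2)$ is the same for all $w$ in a set $\Omega_0$ of full measure. We also require that $\pi_w$ be carried by solutions for $w\in\Omega_0$. Taking $\psi_2=0$ shows that $|\phi_w|$ does not depend on $w\in\Omega_0$.

Fix $w_0\in\Omega_0$ and a convex symmetric open neighborhood $\U$ of $0$ on which $\phi_{w_0}\neq0$. For $w\in\Omega_0$, the ratio $\phi_w/\phi_{w_0}$ is continuous and unimodular on $\U$. By \eqref{eq:three}, it is multiplicative whenever $\psi_1,\psi_2,\psi_1+\psi_2\in\U$. Its continuous logarithm is therefore locally additive, and extends to a continuous linear form. We obtain $F(w)\in\S'$ such that
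$$\phi_w(\psi)=\phi_{w_0}(\psi)\,\eu^{\ju\langle F(w),\psi\rangle},\qquad\psi\in\U .$$
The map $F$ is measurable, as one sees by differentiating the ratio along lines. We set $F=0$ outside $\Omega_0$. The identities $\phi_w(t\Lop^*\varphi)=\eu^{\ju t\langle w,\varphi\rangle}$ and $\phi_{\tau_yw}(\tau_y\,\cdot)=\phi_w$ give
\begin{equation}\label{eq:F}
\Lop F(w)=w-w_0\ \text{ a.s.},\qquad F(\tau_yw)-\tau_yF(w)\ \text{ is a.s. constant for each }y .
\end{equation}

(2) \emph{The map $F$ is additive.} Let $\xi_1,\xi_2,\zeta_1,\zeta_2$ be independent innovation processes with exponent $f/2$. Each $w_{il}=\xi_i+\zeta_l$ has the law of $w$. Consider
\begin{equation}\label{eq:four}
h=F(w_{11})-F(w_{12})-F(w_{21})+F(w_{22}).
\end{equation}
The constants in \eqref{eq:F} cancel in this sum. Hence $h$ is jointly stationary with the four noises, and $\Lop h=0$. By Proposition \ref{prop:indep}, $h$ is independent of these noises. As it is also a function of them, it is almost surely constant. \\

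(3) \emph{The response to a perturbation is deterministic.} We consider two families of perturbations $v$.
\begin{itemize}
\item If $V\neq0$, we take $v=a\delta_x$. For bounded measurable $Y$, and for $g$ bounded and supported in a set of finite $\lambda$-measure, the Mecke equation \cite[Chapter 4]{LP17} reads
\begin{equation}\label{eq:Mecke}
\EE\Big[Y(w)\int g\,\du\Pi\Big]=\int g(x,a)\,\EE[Y(w+a\delta_x)]\,\du\lambda .
\end{equation}
It shows that an almost sure property of $w$ holds almost surely for $w+a\delta_x$, for $\lambda$-almost every $(x,a)$. The same applies to $\xi_1$ and $\zeta_1$.
\item If $V=0$, we take $v\in\S$. The same conclusion holds for every $v$ by the Cameron-Martin theorem.
\end{itemize}
In the first case, the statements below are meant for $\lambda$-almost every $(x,a)$.

Put $D_v(w)=F(w+v)-F(w)$. By Fubini's theorem, \eqref{eq:four} keeps its constant value when $\xi_1$ is replaced by $\xi_1+v$. Subtracting gives $D_v(w_{11})=D_v(w_{12})$. Perturbing $\zeta_1$ instead gives $D_v(w_{11})=D_v(w_{21})$. But $w_{12}$ and $w_{21}$ are independent. Hence $D_v(w)$ is almost surely equal to a deterministic $G_v\in\S'$. By \eqref{eq:F},
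\begin{equation}\label{eq:Gv}
\Lop G_v=v,\qquad G_{\tau_yv}=\tau_yG_v\quad\text{for each }y .
\end{equation}
Let $Y_\psi(w)=\eu^{\ju\langle F(w),\psi\rangle}$. Since $F(w)$ is a tempered process, there is a convex symmetric neighborhood $\U'$ of $0$ on which $|\EE Y_\psi(w)|\geq\frac12$. For $\psi\in\U'$, we obtain
\begin{equation}\label{eq:response}
\big|\eu^{\ju\langle G_v,\psi\rangle}-1\big|\leq2\,\big|\EE Y_\psi(w+v)-\EE Y_\psi(w)\big| .
\end{equation}

(4) \emph{The case $V\neq0$.} The map $(x,a)\mapsto G_{a\delta_x}$ is measurable, since $\arctan\langle G_v,\psi\rangle=\EE\arctan\langle D_v(w),\psi\rangle$. By \eqref{eq:Gv} and Fubini's theorem, $G_{a\delta_x}=\tau_xG^a$ almost everywhere, where $\Lop G^a=a\delta_0$. From \eqref{eq:Mecke} and the Cauchy-Schwarz inequality,
$$\Big|\int g\,\big(\EE Y_\psi(w+a\delta_x)-\EE Y_\psi(w)\big)\du\lambda\Big|=\Big|\EE\Big[Y_\psi(w)\int g\,\du\widetilde\Pi\Big]\Big|\leq\|g\|_{L^2(\lambda)} .$$
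Together with \eqref{eq:response}, this gives $\int(1-\cos\langle\tau_xG^a,\psi\rangle)\,\du\lambda\leq2$ for $\psi\in\U'$. We apply Lemma \ref{lem:K} (a) with the exponent $\cos t-1$, on the span of the Hermite functions. For some $N$,
\begin{equation}\label{eq:Ga}
\int\min\big(1,\|\tau_xG^a\|_{-N}^2\big)\,\du x\,V(\du a)<\infty .
\end{equation}
By Lemma \ref{lem:L2}, $\widehat{G^a}$ is a function for $V$-almost every $a$. It equals $a/m$ outside $Z$, hence almost everywhere. Thus $G^a=aG$ with $\widehat G=1/m$, and $k(x)=\|\tau_xG\|_{-N}$ is in $L^2$. With \eqref{eq:Ga}, this yields $\int\Phi(k)<\infty$. Since $\Top\psi(x)=\langle\tau_xG,\psi\rangle$ is bounded by $\|\psi\|_Nk(x)$, condition (S) holds. \\

(5) \emph{The case $V=0$.} The map $v\mapsto G_v$ is additive. By the Cameron-Martin formula, the right side of \eqref{eq:response} is at most $2(\exp(\sigma^{-2}\|v\|_{L^2}^2)-1)^{1/2}$. We use this with $t\psi$ in place of $\psi$, for all $|t|\leq1$. It gives $\delta>0$ such that $|\langle G_v,\psi\rangle|\leq1$ whenever $\|v\|_{L^2}\leq\delta$ and $\psi\in\U'$. Hence $\langle G_v,\psi\rangle=\int v\,\Top\psi$ for a continuous linear operator $\Top:\S\to L^2$.

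By \eqref{eq:Gv}, $\Top$ commutes with shifts, so it is a convolution operator. Its symbol is a function because $\Top\S\subset L^2$. Also $\Top\Lop^*\varphi=\varphi$ on $\E_Z$, so this symbol is $1/\overline m$ almost everywhere. As $L^\Phi=L^2$ here, (S) holds.
\end{proof}

\subsection{Construction of the Stationary Solution}\label{subsec:constr}

\begin{proof}[Proof of Theorem \ref{theo:stat} (ii)]
By the closed graph theorem, $\Top$ is continuous from $\S$ to $L^2$. Thus $1/m$ is tempered, and $\Top\psi(x)=\langle\tau_xG,\psi\rangle$. By Lemmas \ref{lem:rep} and \ref{lem:L2}, there is $N$ such that $k(x)=\|\tau_xG\|_{-N}$ is bounded and square-integrable, with $\int\Phi(k)<\infty$. We can therefore define, in $L^2(\Omega;H_{-N})$,
$$s_A=G*(w_A-\mu_A)=\sigma\int\tau_xG\,\du W+\int_{|a|\leq A}a\,\tau_xG\,\du\widetilde\Pi .$$
This is a function of $w$ that commutes with shifts, and $\Lop s_A=w_A-\mu_A$. \\

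(1) \emph{Convergence after recentering.} Let $v_A\in H_{-N}$ be the integral of $a\,\tau_xG$ with respect to $\lambda$ over $\{|a|\leq A,\ |a|k(x)>1\}$. The integrand is bounded on this set, which has finite measure. The process $s_A+v_A$ is \eqref{eq:sk} with $G_x=\tau_xG$ and with the jumps restricted to $|a|\leq A$. As in Lemma \ref{lem:super}, it converges in probability in $H_{-N}$ when $A\to\infty$. \\

(2) \emph{The recentering can be taken constant.} Put $X=s_B-s_A$ and $v=v_B-v_A$. Given $\delta>0$, we have $\PP(\|X+v\|_{-N}>\delta)<\frac12$ for large $A$ and $B$. Let $|y|\leq1$. Since $X$ is stationary, the event $\|\tau_yX+v\|_{-N}\leq\delta$ has probability larger than $\frac12$. By \eqref{eq:shift}, so does the event $\|\tau_yX+\tau_yv\|_{-N}\leq C\delta$. These events intersect, so $\|\tau_yv-v\|_{-N}\leq C\delta$. Chaining such steps gives
$$\|\tau_yv-v\|_{-N}\leq C\delta\langle y\rangle^{2N+1}\quad\text{for all }y .$$
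Fix $\psi_0\in\S$ with $\int\psi_0=1$. For $\psi\in\S$,
$$\int\psi_0(y)\langle v,\tau_y\psi\rangle\,\du y=\langle v,\psi*\psi_0\rangle=\int\psi(y)\langle v,\tau_y\psi_0\rangle\,\du y .$$
There is $N'\geq N$ such that the left side is within $C\delta\|\psi\|_{N'}$ of $\langle v,\psi\rangle$, and the right side is within $C\delta\|\psi\|_{N'}$ of $\langle v,\psi_0\rangle\int\psi$. Thus $v$ is within $C\delta$ of the constant $\langle v,\psi_0\rangle$ in $H_{-N'}$. With $c_A=\langle v_A,\psi_0\rangle$, the family $s_A+c_A$ is Cauchy in probability in $H_{-N'}$. Its limit $s_0$ is a function of $w$ that commutes with shifts. \\

(3) \emph{The equation.} Since $\langle w_A,\varphi\rangle\to\langle w,\varphi\rangle$, the limit
$$\beta(\varphi)=\lim_{A\to\infty}\Big(\mu_A\int\varphi-c_A\int\Lop^*\varphi\Big)$$
exists for $\varphi\in\E$, and $\langle s_0,\Lop^*\varphi\rangle=\langle w,\varphi\rangle-\beta(\varphi)$.

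If $m(0)=0$, then $\int\Lop^*\varphi=0$ on $\E$, while some $\varphi\in\E$ has integral $1$. Hence $\mu_A$ converges to a limit $\kappa$, and $\Lop s_0=w-\kappa$.

Otherwise, $\int\Lop^*\varphi=0$ implies $\int\varphi=0$. Indeed, if $\widehat\varphi(0)\neq0$, then $\widehat{\Lop^*\varphi}/\widehat\varphi$ would be a smooth extension of $\overline m$ that vanishes at the origin. So $\beta$ vanishes on the kernel of $\varphi\mapsto\int\Lop^*\varphi$, and $\beta(\varphi)=c\int\Lop^*\varphi$ for a constant $c$. Adding $c$ to every $c_A$ gives $\Lop s_0=w$.

Finally, if $w$ is symmetric, then $\mu_A$, $v_A$, and $c_A$ vanish. The process $s_0$ is then given by \eqref{eq:sk} with $b_k=0$, which yields \eqref{eq:CF}.
\end{proof}

\section{Applications for Particular Classes of Operators}\label{sec:appl}

\subsection{Differential Operators with Constant Coefficients}

Products of first-order directional operators were shown in \cite{FAU14} to be compatible with every innovation process. No factorization is needed. We use H\"ormander's division theorem \cite{Hor58}: multiplication by a nonzero polynomial is an isomorphism from $\S$ onto its range.

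\begin{prop}\label{prop:PDO}
Let $\Lop\neq0$ be a differential operator with constant real coefficients. For every $M$, the adjoint $\Lop^*$ has a linear left inverse $\Top$ with $|\Top\psi(x)|\leq C\langle x\rangle^{-M}\|\psi\|_N$ for some $N$. Consequently, for every innovation process $w$, the equation $\Lop s=w$ has a solution of the form \eqref{eq:CF}.
\end{prop}

\begin{proof}
By H\"ormander's theorem, $\sup_x\langle x\rangle^M|\varphi(x)|\leq C\|\Lop^*\varphi\|_N$ for some $N$. This means that $K_N\leq C\langle x\rangle^{-M}$, and Lemma \ref{lem:K} (c) provides $\Top$. We have $|f(t)|\leq C|t|^\epsilon$ for bounded $t$, so Proposition \ref{prop:generic} applies when $M>d/\epsilon$. The resulting process satisfies $\CF_{\Lop s}=\CF_w$.
\end{proof}

The same left inverses exist for $(-\Delta)^{\gamma/2}$ when $\gamma>0$ is not an even integer. In that case $\E$ is the space of functions whose Fourier transform is flat at the origin, and $\Lop^*$ is an automorphism of $\E$. The equation is then understood modulo polynomials.

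\subsection{Stationary Solutions of Classical Equations}

\begin{prop}\label{prop:examples}
\begin{enumerate}[(i)]
\item For $\Lop=(-\Delta)^{\gamma/2}$, a stationary solution exists if and only if $\gamma<d/2$, $\int_{|a|\geq1}|a|^{d/(d-\gamma)}V(\du a)<\infty$, and, when $\gamma$ is an even integer, $w$ has mean zero.
\item For $\Lop=\partial_t-\Delta$ on $\R^{1+n}$, a stationary solution exists if and only if $n\geq3$, $\int_{|a|\geq1}|a|^{1+2/n}V(\du a)<\infty$, and $w$ has mean zero.
\item If $m$ is smooth and vanishes on a piece of hypersurface, there is no stationary solution for any noise. This covers the wave and Helmholtz operators.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (S) requires $1/m$ to be locally square-integrable. This fails in (iii). It means $\gamma<d/2$ in (i) and $n\geq3$ in (ii), which we now assume.

Let $g$ be bounded, with the measure of $\{|g|>r\}$ of order $r^{-p}$ as $r\to0$, where $p<2$. Then $g\in L^2$, and $\int\min(1,a^2g^2)$ is of order $|a|^p$ for large $|a|$. Hence $g\in L^\Phi$ if and only if $\int_{|a|\geq1}|a|^pV(\du a)<\infty$.

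In (i), $G$ is the Riesz kernel and $|\Top\psi|\leq C\langle x\rangle^{\gamma-d}$. The reverse bound holds when $\psi$ is a nonnegative bump. This gives $p=d/(d-\gamma)$. In (ii), $G$ is the heat kernel and $|\Top\psi|\leq C(1+|t|+|x|^2)^{-n/2}$. For a nonnegative bump, the reverse bound holds where $|x|^2\leq-t$ and $|t|$ is large. This gives $p=1+2/n$.

In both cases $Z=\{0\}$ and $p>1$. When $m(0)=0$, the constant $\kappa$ is therefore the mean of $w$. Corollary \ref{cor:stat} (iii) concludes the proof.
\end{proof}

Moment conditions of this kind appear in \cite{Ber20,DH19} as conditions for a convolution to be defined. Proposition \ref{prop:examples} shows that no other construction can do better in $\S'$. Temperedness cannot be dropped. For $d\geq2$, the Laplacian has a Borel right inverse on the aperiodic distributions that commutes with shifts \cite{SSW25}. Thus $\Delta s=w$ has stationary solutions in $\D'$ for $d=2,3,4$, although it has none in $\S'$.

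Our results also apply to the CARMA equations $P(\mathrm D)s=Q(\mathrm D)w$ of \cite{Ber20}. Let $m$ be the quotient of the symbols of $P(\mathrm D)$ and $Q(\mathrm D)$, and $Z$ the union of their zero sets. Section \ref{subsec:nec} only uses the equation on $\E_Z$, so (S) is necessary for a stationary tempered solution. For symmetric $w$ it is also sufficient, because $\E$ contains $Q(\mathrm D)^*\S$.

\subsection{An Operator That Separates the Criteria}\label{subsec:example}

Let $d=6$ and write $\omega=(\omega',\omega_6)$. Let $\chi$ be a smooth even function that is positive on $(-1,1)$ and zero elsewhere. We consider the symbol
$$m(\omega)=|\omega'|^2+\chi(\omega_6).$$
Since $|\omega'|^{-2}$ is locally square-integrable in $\R^5$, condition (S) holds for every noise of finite variance. As $m(0)>0$, all these noises have stationary solutions, whatever their mean.

However, $\Lop^*$ has no left inverse that is continuous from $\S$ to $L^1$. To see this, take even bumps $\theta$ on $\R^5$ and $\theta_1$ on $(-1,1)$, both equal to $1$ at the origin. For small $\delta$, define $\varphi_\delta$ by
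$$m(\omega)\widehat\varphi_\delta(\omega)=\theta(\omega')\,\theta_1\big((|\omega_6|-1+2\delta)/\delta\big).$$
Then $\|\Lop^*\varphi_\delta\|_N=O(\delta^{-2N})$. On the other hand, $\|\varphi_\delta\|_{L^1}\geq1/\chi(1-2\delta)$, which grows faster than every power of $1/\delta$. This has two consequences.
\begin{itemize}
\item For a Gaussian noise with nonzero mean, the criteria of \cite{FAU14,FH21} over $\S$ require a left inverse with values in $L^1\cap L^2$. They fail although the pair is compatible. The renormalization in \eqref{eq:renorm} is thus needed.
\item For a symmetric $\alpha$-stable noise with $\alpha\leq1$, Theorem \ref{theo:compat} (ii) would give $\|\varphi\|_{L^\alpha}\leq C\|\Lop^*\varphi\|_N$. The $\varphi_\delta$ have their spectra in a fixed ball, so $\|\varphi_\delta\|_{L^1}\leq C\|\varphi_\delta\|_{L^\alpha}$ by Nikol'skii's inequality \cite[Section 1.3.2]{Tri83}. This is a contradiction, and there is no tempered solution at all.
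\end{itemize}
Compatibility therefore depends on the noise even for shift-invariant operators with a smooth symbol.

\end{document}
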